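\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\pa{\partial}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\pair[1]{\langle #1\rangle}
\newcommand\scP{\Psi_{\mathrm{sc}}}
\newcommand\scH{H_{\mathrm{sc}}}
\newcommand\ssym{\sigma_{\mathrm{sc}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tind}{top-ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\begin{document}
\title{A short proof of the Callias index theorem for pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 19K56, 58J40}
\keywords{Callias index theorem, scattering calculus, families index, matrix logarithm}

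\begin{abstract}
We give a short proof of Kottke's index theorem for families of pseudodifferential operators $D+i\Phi$ on asymptotically conic manifolds. The total symbol has a logarithm on each of the two boundary faces of the compactified cotangent bundle. At the corner the two logarithms differ by $2\pi i$ times the projection onto the bundle which appears in the index formula. One explicit homotopy then turns the operator into an elliptic family on the closed manifold $S^1\times\pa X$, where the Atiyah-Singer theorem applies. The index theorem for scattering operators is not used. The K-theoretic formula for families of Dirac operators follows as well.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ca}, C.\ Callias showed that the index of a Dirac operator on odd-dimensional Euclidean space, perturbed by a skew-Hermitian potential invertible at infinity, can be read off from the potential on a large sphere. R.\ Bott and R.\ Seeley \cite{BS} explained the formula in terms of symbols. N.\ Anghel \cite{An}, J.\ R{\aa}de \cite{Ra} and U.\ Bunke \cite{Bu} extended it to Dirac operators on complete manifolds.

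C.\ Kottke \cite{Ko} removed the assumption that the operator is of Dirac type, or even differential, when the manifold is asymptotically conic. He considers a bundle $X\to Z$ of such manifolds and a family $P=D+i\Phi$ acting on a vector bundle $V$. Here $D$ is an elliptic scattering pseudodifferential family of positive order with Hermitian symbols. Over $\pa X$, the endomorphism $\Phi$ is Hermitian, invertible, and commutes with the boundary symbol of $D$. His main theorem is the following.

\begin{thm-}[Kottke]
The family $P$ is Fredholm on the weighted scattering Sobolev spaces, and
\[
 \ch(\ind P)=p_!\bigl(\ch(V^+_+)\cdot\Td(\pa X/Z)\bigr).
\]
Here $p_!$ is integration over the fibers of $S^*_{\pa X}(X/Z)\to Z$, and $V^+_+$ is the subbundle of $V$ on which $\Phi$ and the principal symbol of $D$ are both positive.
\end{thm-}

We give a simpler proof of this theorem, in the same generality. The total symbol of $P$ lives on two faces, fiber infinity and spatial infinity, which meet in the corner $S^*_{\pa X}(X/Z)$. On each face it has an evident logarithm, and at the corner the two differ by $2\pi i\,\Pi$, where $\Pi$ projects onto $V^+_+$. Scaling both logarithms to zero leaves only this discrepancy, as the loop $e^{2\pi i\chi\Pi}$ run through once across a collar. An operator with that symbol can be taken to be the identity outside the collar, so it may as well act on $S^1\times\pa X$. The only index theorem we need is therefore the classical one.

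Section \ref{S:calculus} states the standard facts that we use, and section \ref{S:callias} locates the eigenvalues of the symbol. The homotopy is in section \ref{S:reduction}. Section \ref{S:results} finishes the proof and then derives the Dirac case. In section \ref{S:previous} we compare the argument with earlier ones and credit its ingredients.

\section{The scattering calculus}\label{S:calculus}

\subsection{Bundles and orientations}\label{S:bundles}
Let $X\to Z$ be a smooth fiber bundle over a closed manifold, whose fibers are compact $n$-manifolds with boundary. The fibers carry metrics of the form $dx^2/x^4+h/x^2$ near the boundary, where $x$ is a boundary defining function. Let $V\to X$ be a Hermitian vector bundle. We omit pullbacks from the notation.

Fix a collar $[0,3)_t\times\pa X$ compatible with the projection to $Z$, with $t$ a constant multiple of $x$. Over it, identify $V$ with the pullback of $V|_{\pa X}$, and write vertical covectors as $\tau\,dt+\eta$ with $\eta\in T^*(\pa X/Z)$. By rescaling $\tau$ and $\eta$ with positive functions of $t$, we identify the vertical scattering cotangent bundle with $T^*(X/Z)$. We choose the identification to be the canonical one outside $\{t<1\}$, and to send $\tau\,dx/x^2+\eta/x$ to $\tau\,dt+\eta$ at $t=0$.

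The boundary of the radial compactification $\overline{T^*}(X/Z)$ is $M=M_1\cup M_2$, where
\[
 M_1=S^*(X/Z),\qquad M_2=\overline{T^*}(X/Z)|_{\pa X},\qquad N:=M_1\cap M_2=S^*_{\pa X}(X/Z).
\]
Over the collar, $M_1=[0,3)\times N$.

Cotangent bundles are oriented by $d\xi_1\wedge dy_1\wedge d\xi_2\wedge dy_2\wedge\cdots$, where the $\xi_j$ are dual to local coordinates $y_j$. Write $\Omega$ for this orientation of the fibers of $T^*(\pa X/Z)\to Z$. We orient the fibers of $N\to Z$ as the boundary of the ball bundle $\{\tau^2+|\eta|^2\le1\}$, which is oriented by $d\tau\wedge\Omega$.

\subsection{Operators and symbols}
Let $\scP^m(X/Z;V)$ denote the families of scattering pseudodifferential operators of order $m$. We allow finite sums of classical operators of real orders at most $m$, so that $D+i\Phi$ is included when $m$ is not an integer. Such a family $A$ has a principal symbol $\sigma_m(A)$ and a boundary symbol $\ssym(A)$. With $\pair\xi=(1+|\xi|^2)^{1/2}$, the sections $|\xi|^{-m}\sigma_m(A)$ on $M_1$ and $\pair\xi^{-m}\ssym(A)$ on $M_2$ fit together to form the continuous \emph{total symbol}
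\[
 \sigma(A)\in C(M;\End V).
\]
One calls $A$ \emph{elliptic} if $\sigma(A)$ is invertible on $M_1$, and \emph{fully elliptic} if it is invertible on $M$. We use these basic properties of the calculus; see \cite{Me94}, and \cite{MR} for families.
\begin{enumerate}
\item[(S1)] The total symbol is multiplicative. A fully elliptic family of order $m$ is Fredholm from $x^\alpha\scH^{k+m}$ to $x^\alpha\scH^k$ for all $k,\alpha$, and so has an index in $K^0(Z)$.
\item[(S2)] Every smooth section of $\End V$ over $M$ is the total symbol of a family of order $0$. Ordinary classical pseudodifferential families whose kernels have compact support in the interior belong to the calculus, and have boundary symbol $0$.
\item[(S3)] For each $s\in\R$ there is an invertible family $\Lambda_s:\scH^s\to L^2$ of order $s$ with total symbol $1$, whose inverse is in the calculus. Conjugation by $x^\alpha$ preserves the calculus and the total symbol.
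\end{enumerate}
They imply homotopy invariance of the index in the usual way.

\begin{lem}\label{L:homotopy}
If the total symbols of two fully elliptic families, of any orders, are homotopic through continuous invertible sections, then the families have the same index, for any choices of $k$ and $\alpha$.
\end{lem}
\begin{proof}
Replacing $A$ by $\Lambda_kx^{-\alpha}Ax^\alpha\Lambda_{k+m}^{-1}$, we may assume that both families have order $0$ and act on $L^2$. Approximate the homotopy uniformly by a polygonal path with the same endpoints and smooth intermediate vertices. A close approximation is still invertible. Quantizing the intermediate vertices by (S2) and joining them by line segments gives a norm-continuous path of Fredholm families between the given ones.
\end{proof}

\subsection{The index theorem on closed manifolds}
We write $[E,F,q]$ for the compactly supported K-class of a bundle map $q:E\to F$ which is invertible outside a compact set, and $j_*$ for extension by zero along an open embedding $j$.

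\begin{thm}[Atiyah-Singer {\cite[Theorems 3.1 and 5.1]{AS4}}]\label{T:AS}
Let $W\to Z$ be a bundle of closed manifolds, and let $Q$ be an elliptic family on it with symbol class $[Q]\in K^0_c(T^*(W/Z))$. Then $\ind Q$ is the topological index $\tind[Q]\in K^0(Z)$, and $\ch(\ind Q)$ is the fiber integral of $\ch[Q]\cdot\Td(W/Z)$ over $T^*(W/Z)\to Z$.
\end{thm}

Here $\Td(W/Z)$ is the Todd class of the complexified vertical tangent bundle. Our orientation absorbs the sign $(-1)^n$ of \cite{AS4}.

Finally, let $R$ be an oriented open rectangle, and let $\zeta:\overline R\to\C$ be nonzero on $\pa R$, with winding number $w$ there. Then
\begin{equation}\label{E:bott}
 \int_R\ch[\C,\C,\zeta]=-w.
\end{equation}
Indeed, on the sphere $\overline R/\pa R$ this class is $[\C]-[L]$, where $\zeta$ defines a section of the line bundle $L$, so that $L$ has degree $w$.

\section{Callias-Anghel type operators}\label{S:callias}
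Let $m>0$, and let $D\in\scP^m(X/Z;V)$ be elliptic, with $\sigma_m(D)$ and $\ssym(D)$ Hermitian. Let $\Phi\in C^\infty(X;\End V)$ be \emph{compatible} with $D$: its restriction to $\pa X$ is Hermitian, invertible, and commutes with $\ssym(D)$. Following \cite{Ko}, we call $P=D+i\Phi$ a \emph{Callias-Anghel type} family. Since $m>0$, its total symbol is
\[
 \sigma=\sigma(D)\ \text{ on }M_1,\qquad \sigma=\sigma(D)+i\pair\xi^{-m}\Phi\ \text{ on }M_2.
\]
Let $V|_{\pa X}=V_+\oplus V_-$ be the splitting into the positive and negative spectral subbundles of $\Phi$.

\begin{lem}\label{L:spectrum}
On $M_1$ the eigenvalues of $\sigma$ are real and nonzero. On $M_2$ the symbol $\sigma$ preserves $V_\pm$, and $\sigma|_{V_\pm}$ has no eigenvalue on the ray $\mp i[0,\infty)$. In particular, $P$ is fully elliptic.
\end{lem}
\begin{proof}
On $M_1$ the symbol is Hermitian and invertible. On $M_2$ it commutes with $\Phi$, and so preserves $V_\pm$. If $\sigma v=\lambda v$ for a unit vector $v\in V_\pm$ at a point of $M_2\setminus N$, then $\operatorname{Im}\lambda=\pair\xi^{-m}\pair{\Phi v,v}$ has sign $\pm$. At points of $N$ the first assertion applies.
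\end{proof}

Over $N$, let $V^+_+\subset V_+$ be the positive spectral subbundle of $\sigma|_{V_+}$, and let $\Pi$ be the orthogonal projection of $V$ onto it. Both are smooth, and $\Pi$ commutes with $\sigma$ and $\Phi$.

\section{Reduction to the corner}\label{S:reduction}
Extend $\Pi$ to $[0,3)\times N\subset M_1$, independently of $t$. Choose a smooth function $\chi(t)$ equal to $1$ for $t\le 5/4$ and to $0$ for $t\ge 7/4$. Then $\chi\Pi$ extends by zero to all of $M_1$. Put $z=e^{2\pi i\chi}$, so that $e^{2\pi i\chi\Pi}=1+(z-1)\Pi$.

\begin{prop}\label{P:logs}
The symbol $\sigma$ is homotopic, through continuous invertible sections over $M$, to the section $u$ which equals $1+(z-1)\Pi$ on $M_1$ and $1$ on $M_2$.
\end{prop}
\begin{proof}
Let $\log_\pm$ be the branches of the logarithm, cut along $\mp i[0,\infty)$, with
\[
 -\tfrac\pi2<\operatorname{Im}\log_+<\tfrac{3\pi}2,\qquad \tfrac\pi2<\operatorname{Im}\log_-<\tfrac{5\pi}2.
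\]
By Lemma \ref{L:spectrum}, the holomorphic functional calculus defines continuous logarithms of $\sigma$ on the two faces:
\[
 L_1=\log_-\sigma\ \text{ on }M_1,\qquad L_2=\log_+(\sigma|_{V_+})\oplus\log_-(\sigma|_{V_-})\ \text{ on }M_2.
\]
The difference $\log_--\log_+$ is $2\pi i$ on the positive real axis and $0$ on the negative real axis. Hence
\begin{equation}\label{E:jump}
 L_1=L_2+2\pi i\,\Pi\quad\text{on }N,
\end{equation}
and the three terms commute. For $0\le s\le1$, set
\begin{equation}\label{E:homotopy}
 h_s=\begin{cases} e^{sL_1}\,e^{2\pi i(1-s)\chi\Pi}&\text{on }M_1,\\[2pt] e^{sL_2}&\text{on }M_2.\end{cases}
\end{equation}
On $N$ we have $\chi=1$, so by \eqref{E:jump} the first line equals $e^{sL_2}e^{2\pi i\Pi}=e^{sL_2}$. Thus $h_s$ is well defined and continuous. It is invertible because exponentials are, and $h_0=u$, $h_1=\sigma$.
\end{proof}

Let $S^1$ be the interval $[1,2]$ with its ends identified, and let $W=S^1\times\pa X\to Z$. Then $S^*(W/Z)=S^1\times N$, and $z$ is a smooth map from $S^1$ to the unit circle, of degree $-1$.

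\begin{prop}\label{P:closed}
We have $\ind P=\ind Q\in K^0(Z)$, where $Q$ is an elliptic family of order $0$ on $W$, acting on $V$, with principal symbol $1+(z-1)\Pi$.
\end{prop}
\begin{proof}
The set $U=(1,2)\times\pa X$ is open in both $X$ and $W$, and $(z-1)\Pi$ is supported over a compact subset of $U$. Quantize it by a family $A$ of order $0$ whose kernel has compact support in $U\times_ZU$. Let $Q$ be $1+A$ acting on $W$.

Acting on $X$ instead, $1+A$ is a scattering family with total symbol $u$, by (S2). It has the same index as $P$, by Proposition \ref{P:logs} and Lemma \ref{L:homotopy}. Since $W\setminus U$ has measure zero, we have fiberwise
\[
 L^2(X;V)=L^2(U;V)\oplus L^2(X\setminus U;V)\cong L^2(W;V)\oplus L^2(X\setminus U;V),
\]
and in this decomposition $1+A=Q\oplus1$.
\end{proof}

\section{Results}\label{S:results}

\begin{thm}\label{T:main}
Let $P=D+i\Phi$ be a Callias-Anghel type family of order $m>0$. Then $P$ is fully elliptic, and $P:x^\alpha\scH^{k+m}\to x^\alpha\scH^k$ is a Fredholm family for all $k,\alpha$, with
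\[
 \ch(\ind P)=p_!\bigl(\ch(V^+_+)\cdot\Td(\pa X/Z)\bigr),
\]
where $p_!$ is integration over the fibers of $N\to Z$.
\end{thm}
\begin{proof}
The first assertions follow from Lemma \ref{L:spectrum} and (S1). By Proposition \ref{P:closed}, it remains to apply Theorem \ref{T:AS} to $Q$.

Let $R=(0,1)_r\times(1,2)_t$, oriented by $dr\wedge dt$. Polar coordinates give an open embedding
\[
 j:R\times N\longrightarrow T^*(W/Z),\qquad j(r,t,\omega)=(t,r\omega).
\]
It preserves the fiber orientations: if $o_N$ is the orientation of the fibers of $N$, then $d\tau\wedge\Omega$ is the orientation $dr\wedge o_N$, so $d\tau\wedge dt\wedge\Omega$ is the orientation $dr\wedge dt\wedge o_N$.

Extend the symbol of $Q$ to the closed unit ball bundle as $1+r(z-1)\Pi$. This is invertible outside the image of $j$. On that image it is the identity on $\ker\Pi$, and the scalar $\zeta(r,t)=1+r(z(t)-1)$ on $V^+_+$. Therefore
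\begin{equation}\label{E:class}
 [Q]=j_*\bigl(\beta\times[V^+_+]\bigr),\qquad \beta=[\C,\C,\zeta]\in K^0_c(R).
\end{equation}
The function $\zeta$ equals $z$ on the side $r=1$ of $R$, and equals $1$ on the other three sides. Its winding number is thus $-1$, and $\int_R\ch\beta=1$ by \eqref{E:bott}. Since $\Td(W/Z)=\Td(\pa X/Z)$, Theorem \ref{T:AS} and Fubini's theorem give
\[
 \ch(\ind Q)=\Bigl(\int_R\ch\beta\Bigr)\,p_!\bigl(\ch(V^+_+)\cdot\Td(\pa X/Z)\bigr)=p_!\bigl(\ch(V^+_+)\cdot\Td(\pa X/Z)\bigr).\qedhere
\]
\end{proof}

If $V=E\otimes F$, with the symbols of $D$ acting on $E$ and $\Phi$ acting on $F$, then $V^+_+=E_+\otimes F_+$ is the product of the two positive subbundles. This gives the product formula of \cite{Ko}, with $\ch(E_+)\cdot\ch(F_+)$ in place of $\ch(V^+_+)$.

\begin{rem}
To check the sign, take $P=-i\,d/dy+i\tanh y$ on the compactified line. Its kernel is zero and its cokernel is spanned by $1/\cosh y$, so the index is $-1$. The corner consists of four points, and $V^+_+$ is nonzero only at $y=\xi=+\infty$. That covector points outward, so $\tau<0$ and the point is counted negatively.
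\end{rem}

\begin{rem}
The proof uses only the position of the eigenvalues. It applies unchanged to any $P\in\scP^m(X/Z;V)$, $m\in\R$, whose total symbol has no eigenvalue on $i[0,\infty)$ over $M_1$ and satisfies the second assertion of Lemma \ref{L:spectrum} for some smooth splitting $V|_{\pa X}=V_+\oplus V_-$. One then takes $\Pi$ to be the spectral projection of $\sigma|_{V_+}$ for the right half-plane, extended by zero on $V_-$.
\end{rem}

\subsection{Dirac case}
For completeness we also deduce the K-theoretic formula of \cite{Ko} for Dirac operators. By Proposition \ref{P:closed}, Theorem \ref{T:AS} and \eqref{E:class},
\begin{equation}\label{E:K}
 \ind P=I([V^+_+]),\qquad\text{where}\quad I(e)=\tind j_*(\beta\times e),\quad e\in K^0(N).
\end{equation}
Let $f:T^*(\pa X/Z)\to N$, $f(\eta)=(dt+\eta)/\pair\eta$, be the open embedding onto the hemisphere bundle $\{\tau>0\}$.

\begin{lem}\label{L:I}
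If $F$ is pulled back from $\pa X$, then $I([F])=0$. If $a\in K^0_c(T^*(\pa X/Z))$, then $I(f_*a)=\tind a$.
\end{lem}
\begin{proof}
As in \eqref{E:class}, $j_*(\beta\times[F])$ is the symbol class of multiplication by $z$ on sections of $F$ over $W$. This operator is invertible, which proves the first claim.

For the second, consider the maps $R\times T^*(\pa X/Z)\to T^*(W/Z)$ given by
\[
 (r,t,\eta)\longmapsto\bigl(t,\ \tau\,dt+\tau^s\eta\bigr),\qquad \tau=r\pair\eta^{-s},\quad 0\le s\le1.
\]
They are open embeddings, since one recovers first $\eta$ and then $r$ smoothly from the image point. At $s=1$ the map is $j\circ(\mathrm{id}\times f)$. At $s=0$ it is the product of the identity with the embedding $R\to T^*S^1$ given by $\tau=r$. Hence $j_*(\beta\times f_*a)=b\times a$, where $b\in K^0_c(T^*S^1)$ is the extension of $\beta$ by zero. Since $\tind b=\int_R\ch\beta=1$, the claim follows from multiplicativity of the topological index.
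\end{proof}

Now let $D$ be a family of Dirac operators, so that both of its symbols are $\gamma(\xi)=i\,c(\xi)$, with $c$ a skew-Hermitian Clifford action. A compatible potential commutes with $\gamma$ over $\pa X$. Let $\nu$ be the inward unit conormal, and split $V_+=V^0_+\oplus V^1_+$ into the $+1$ and $-1$ eigenbundles of $\gamma(\nu)$. The induced Dirac family $\eth^+_+$ on $\pa X$ maps sections of $V^0_+$ to sections of $V^1_+$. Its principal symbol is $i\,c(\eta)c(\nu)|_{V^0_+}=-i\gamma(\eta)$.

\begin{thm}\label{T:dirac}
For a Dirac family $D$ and a compatible potential $\Phi$, we have $\ind(D+i\Phi)=\ind\eth^+_+$ in $K^0(Z)$.
\end{thm}
\begin{proof}
At $\tau\nu+\eta\in N$, a vector $v^0+v^1\in V^0_+\oplus V^1_+$ lies in $V^+_+$ exactly when
\[
 (1-\tau)v^0=\gamma(\eta)v^1\quad\text{and}\quad(1+\tau)v^1=\gamma(\eta)v^0.
\]
Since $\gamma(\eta)^2=1-\tau^2$, the first equation implies the second if $\tau<1$, and the second implies the first if $\tau>-1$. So the projection $V^+_+\to V^1_+$ is invertible where $\tau<1$. Where $\tau>0$, the projection $V^+_+\to V^0_+$ is invertible, and identifies $V^+_+\to V^1_+$ with $(1+\tau)^{-1}\gamma(\eta):V^0_+\to V^1_+$. Thus
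\[
 [V^+_+]-[V^1_+]=f_*[V^0_+,V^1_+,\gamma(\eta)]=f_*[\eth^+_+].
\]
Now apply \eqref{E:K}, Lemma \ref{L:I} and Theorem \ref{T:AS}.
\end{proof}

\section{Relation to previous results}\label{S:previous}
Theorems \ref{T:main} and \ref{T:dirac} are Kottke's, and so is the idea of localizing the symbol at the corner. His proof \cite{Ko}, the only earlier one we know for pseudodifferential $D$, starts from Melrose's index theorem for scattering families \cite{Me95,MR}, rewritten with the odd Chern character on $M$. The symbols are unitarized and deformed to a normal form with cutoffs. A further homotopy in five stages, built from a five-term partition of unity, makes the symbol trivial away from the corner. Winding numbers are then computed on each of the four joint eigenbundles.

Here the single formula \eqref{E:homotopy} replaces all of these deformations. It also ends at a symbol which is the identity on the whole face $M_2$ and outside a collar. This is why neither the scattering index theorem nor the odd Chern character is needed. In the Dirac case we use Kottke's decomposition of $[V^+_+]$, and dispose of the pulled-back summand by observing that it comes from an invertible multiplication operator.

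The individual devices are known. That two branches of the logarithm differ by $2\pi i$ times a spectral projection is familiar from the theory of sectorial projections \cite{GG,Gr}. The expression $e^{2\pi i\chi\Pi}$ is the usual formula for the connecting map from $K^0$ to $K^1$, so Proposition \ref{P:logs} exhibits $\sigma$ as a Mayer-Vietoris coboundary. Loops of symbols built from a positive eigenbundle on the cosphere bundle appear in \cite{APS}. Moving an operator which is the identity outside a compact set to another manifold is the excision argument of \cite{AS1}. Together with a deformation at the boundary, it underlies the proof of the scattering index theorem in \cite{MR}, and Carvalho and Nistor \cite{CN} use a similar deformation on Lie manifolds.

For Dirac operators, Bunke \cite{Bu} already reduced the problem to a closed manifold, by way of a relative index theorem. The KK-theoretic proofs of Kucerovsky \cite{Ku} and van den Dungen \cite{vdD} concern first-order differential operators. In \cite{vdD} the formula is explained by writing the class of the potential as a coboundary of its positive eigenbundle. Equation \eqref{E:jump} is the counterpart of this for the total symbol. What the present paper adds is the use of the two logarithms of that symbol, which yields the operator on the closed manifold in one step.

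\end{document}
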